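\documentclass{amsart}
\usepackage{amssymb}

\title[Primes as knots]{Primes as knots:\\ number fields as Galois-twisted $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
Arithmetic topology compares number rings with $3$-manifolds and primes with knots.
We realize this comparison by isomorphisms of groups.
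Let $K$ be a number field which contains the $2l$-th roots of unity and whose Iwasawa $\mu$-invariant vanishes.
From Furusho's pro-$l$ tangles and the Galois action on braids we build a twisted closed $3$-manifold, and in it a link with one component for each prime of $K$ not dividing $l$.
The groups of the sublinks are pro-$l$ Galois groups of $K$ with restricted ramification, and the peripheral subgroups are the decomposition groups.
The manifold is fibered, and a fibered model exists only if $\mu=0$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In the dictionary of Mazur, Kapranov, Reznikov and Morishita (see \cite{Mo}), a number ring corresponds to a $3$-manifold, a prime to a knot, and a Galois group with restricted ramification to a link group.
The dictionary matches theorems. It does not attach a link to a given set of primes.
Looking for an actual connection between the two subjects, Furusho \cite{F} introduced profinite and pro-$l$ tangles and let the absolute Galois group $G_\Q$ act on profinite knots.
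His last project proposes to realize the analogy between number rings and $3$-manifolds through Dehn surgery on such links.
This paper gives a realization of that kind.

Two obstacles have to be met.
First, a Galois group has infinitely many nilpotent quotients, and one object must match all of them.
A pro-$l$ tangle may contain pro-$l$ braids, but it has only finitely many maxima and minima.
So one cannot correct it degree by degree by stacking new tangles on it.
We show that a fixed number of maxima is enough.

\medskip
{\bf Theorem A (Theorem \ref{thm:tangle}).}
{\it Let $\beta$ be an automorphism of the free pro-$l$ group on $x_1,\dots,x_n$ which sends each $x_i$ to a conjugate and fixes $x_1\cdots x_n$.
Then $\beta$ is the monodromy of a pro-$l$ string link with $2n$ maxima.
More generally, every boundary datum (Definition \ref{def:datum}) is realized by a pro-$l$ tangle, and a realization of a part of the datum extends to the whole.}
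\medskip

The second obstacle is that the peripheral subgroup of a knot is abelian, while the decomposition group of a prime $\p$ has the relation $t\tau t^{-1}=\tau^{N\p}$.
Here the Galois action enters.
We glue the two ends of a tangle by an element $\sigma\in G_\Q$ instead of the identity.
This gives a link in a {\it $\sigma$-twisted} $S^2\times S^1$, and surgery gives {\it $\sigma$-twisted $3$-manifolds} (Definitions \ref{def:link} and \ref{def:manifold}).

Let $K$ be a number field containing the $2l$-th roots of unity, and put $K_\infty=K(\mu_{l^\infty})$.
A prime above $l$ behaves like a boundary surface of genus at least $2$.
To get a closed manifold we fill it with a handlebody, that is, we choose a free quotient of half rank of its local pro-$l$ Galois group (Definition \ref{def:filling}).
Given such a {\it filling} and a finite set $S$ of primes not dividing $l$, let $K_S$ be the maximal pro-$l$ extension of $K$ which is unramified outside $S$ and $l$ and respects the filling.
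Whatever the filling, $K_S$ contains $K_\infty$ and all Galois $l$-extensions which are unramified outside $S$ and completely split above $l$.

\medskip
{\bf Theorem B (Theorem \ref{thm:main}).}
{\it The following are equivalent.

(a) The $\mu$-invariant of $K_\infty/K$ is zero.

(b) For some filling and some $\sigma\in G_\Q$ there are a fibered $\sigma$-twisted $3$-manifold $M$, a link $(\mathcal K_\p)_\p$ in $M$ indexed by all primes $\p\nmid l$ of $K$, and compatible isomorphisms
$$\pi_1\Bigl(M\smallsetminus\bigcup_{\p\in S}\mathcal K_\p\Bigr)\simeq\Gal(K_S/K)$$
for all finite sets $S$.
They send meridians to generators of inertia groups, peripheral subgroups to decomposition groups, and the kernel of the winding number to $\Gal(K_S/K_\infty)$.}
\medskip

Condition (a) holds when $K$ is abelian over $\Q$ \cite{FW}, and Iwasawa conjectured that it always holds.
For $K=\Q(\mu_l)$ with $l$ an odd regular prime, $M$ can be taken to be the twisted $S^2\times S^1$ itself (Example \ref{eg:regular}).

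The closest earlier work is the following.
Habegger and Lin \cite{HL} realized the automorphisms of each free nilpotent group of the type in Theorem A by string links, with no bound on their complexity.
Turaev \cite{T} and Sawin--Wood \cite{SW} described the nilpotent and the finite quotients of $3$-manifold groups.
Kodani, Morishita and Terashima \cite{KMT} attached Milnor invariants and link groups to Galois elements by analogy; by Theorem A, for elements fixing $\mu_{l^\infty}$ these come from pro-$l$ string links.
Gropper, Ueki and Wang \cite{GUW} study infinite links which behave like the set of primes, without modelling a particular number field.
On the arithmetic side, Wingberg \cite{W} discovered that surface groups occur over $K_\infty$ for CM fields under a suitable local condition at $l$, and Schmidt \cite{S} extended this theory of positively ramified extensions.
Proposition \ref{prop:fiber} is their structure theorem adapted to an arbitrary filling, and we include its proof.
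What is added here on that side is the existence of a good filling for every field with $\mu=0$ (Proposition \ref{prop:filling}).

The limits of Theorem B should be stated.
A twisted $3$-manifold is a surgery diagram in the category of pro-$l$ tangles, not a topological space.
The diagram depends on choices, and we prove no uniqueness.
Only pro-$l$ Galois groups are treated.

The paper is arranged as follows.
In \S\ref{sec:twisted} we define twisted links, twisted manifolds and their groups.
Theorem A is proved in \S\ref{sec:realization}, and Theorem B in \S\ref{sec:fields}.

\section{Galois-twisted links}\label{sec:twisted}

This section fixes the topological vocabulary.
The group of a pro-$l$ tangle is introduced in Definition \ref{def:group}.
The automorphism used for the gluing is described in Lemma \ref{lem:alpha}.
Twisted links and manifolds follow in Definitions \ref{def:link} and \ref{def:manifold}.

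\begin{nota}
The prime $l$ is fixed and may be $2$.
Subgroups are closed and generation is topological.
We write $[x,y]=xyx^{-1}y^{-1}$, and $x\sim y$ for conjugacy.
The lower central series is $\gamma_d$ and the Frattini subgroup is $\Phi$.
Let $F_n$ be the free pro-$l$ group on $\xi_1,\dots,\xi_n$.
We use three standard facts.
\begin{enumerate}
\item[(F1)] A generating set of a pro-$l$ group still generates when its members are replaced by conjugates. Any $n$ generators of $F_n$ form a basis.
\item[(F2)] The normalizer of $\langle\xi_i\rangle$ in $F_n$ is $\langle\xi_i\rangle$.
\item[(F3)] The sum $\bigoplus_d\gamma_dF_n/\gamma_{d+1}F_n$ is a free Lie algebra over $\Z_l$. An element lies in $\gamma_dF_n$ if and only if its Magnus expansion is $1$ in degrees below $d$.
\end{enumerate}
\end{nota}

We follow \cite[\S 2.1, \S 2.2]{F}.
Let $\widehat P_n^{\,l}$ be the pro-$l$ pure braid group and $\widehat B_n^{(l)}$ the corresponding extension of the symmetric group.
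A {\it pro-$l$ tangle diagram} is a finite composable sequence of caps, cups and elements of the groups $\widehat B_n^{(l)}$.
In a product the left factor is on top.
Isotopy is generated by the Turaev moves (T1)--(T6) of \cite{F}.
Strands of a pro-$l$ braid can be deleted or doubled, so components of a tangle can be deleted.

Identify $F_n$ with the kernel of the map which deletes the first strand of $\widehat P^{\,l}_{n+1}$, taking for $\xi_j$ the standard generator $x_{1,j+1}$.
Conjugation by $e_1\otimes b$ is the Artin action $m_b$ of $b\in\widehat B_n^{(l)}$. It has the form
$$m_b(\xi_j)=y_j\xi_{b(j)}y_j^{-1},\qquad m_b(\xi_1\cdots\xi_n)=\xi_1\cdots\xi_n .$$

\begin{defn}\label{def:group}
Let $T$ be a pro-$l$ tangle diagram.
Take a copy of $F_n$ for each level of $T$, where $n$ is the number of points on the level.
The {\it group} $\pi(T)$ is the free pro-$l$ product of these copies modulo the following relations.
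At a braid $b$, the element $\xi$ below it equals $m_b(\xi)$ above it.
At a cap or cup joining the points $k$ and $k+1$, we have $\xi_k\xi_{k+1}=1$, and the other generators on the two sides are identified in order.
The maps from the bottom and top copies to $\pi(T)$ are denoted by $\iota_0$ and $\iota_1$.
\end{defn}

For an ordinary tangle this is the pro-$l$ completion of the group of the complement.
The triple $(\pi(T),\iota_0,\iota_1)$ is an isotopy invariant.
Indeed, it is determined by the numbers of homomorphisms to finite $l$-groups with given boundary values.
These numbers are locally constant functions of the braids, and every pro-$l$ move is a limit of ordinary moves.

Fix $\overline\Q\subset\mathbb C$, so that $G_\Q$ acts on profinite braid groups \cite[Theorems 1.9 and 1.12]{F}.
The action descends to $\widehat B_n^{(l)}$.

\begin{lem}\label{lem:alpha}
Let $\sigma\in G_\Q$ have $l$-adic cyclotomic character $\lambda$.
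There are automorphisms $\alpha_\sigma$ of the groups $F_n$ such that
$$\alpha_\sigma(\xi_j)\sim\xi_j^\lambda,\qquad
\alpha_\sigma(\xi_1\cdots\xi_n)=(\xi_1\cdots\xi_n)^\lambda,\qquad
\alpha_\sigma m_b=m_{\sigma(b)}\alpha_\sigma .$$
They commute with the maps $F_n\to F_{n-1}$ which kill $\xi_n$.
\end{lem}

\begin{proof}
Every $x_{i,j}$ is conjugate to $x_{1,2}$, and $\sigma$ preserves the permutation of a braid.
So $\sigma(x_{i,j})$ is conjugate to $x_{i,j}^\lambda$ by a pure braid.
Hence $\sigma$ preserves the kernel of each deletion map, in particular $F_n$.
Let $f=f_{[1],[n],[0]}$ be the pure braid of \cite[Proposition 1.16]{F} and put $\alpha_\sigma(\xi)=f\sigma(\xi)f^{-1}$.
The first formula holds because a pure braid conjugates $\xi_j$ to an $F_n$-conjugate.
The second is \cite[Proposition 1.18]{F} applied to $x_{1,2}$, and the third is \cite[Proposition 1.16]{F}.
The action of $\sigma$ is compatible with adding a trivial last strand, hence with deleting the last strand.
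By \cite[Lemma 1.8]{F}, this deletion takes $f_{[1],[n],[0]}$ to $f_{[1],[n-1],[0]}$.
\end{proof}

\begin{defn}\label{def:link}
A {\it $\sigma$-twisted link} is a pro-$l$ tangle diagram $T$ with equal source and target, whose two ends we regard as glued by $\sigma$.
Its {\it components} are those of the closure of $T$.
Its {\it group} is the pro-$l$ group
$$\pi(T,\sigma)=\bigl\langle\,\pi(T),\,t\ \bigm|\ t\,\iota_0(\xi)\,t^{-1}=\iota_1(\alpha_\sigma(\xi))\ \text{ for all }\xi\,\bigr\rangle .$$
The {\it winding number} $\pi(T,\sigma)\to\Z_l$ kills $\pi(T)$ and sends $t$ to $1$.

A {\it meridian} of a component is the generator at one of its points.
Each relation provides an element which conjugates the subgroup generated by a meridian to the one at the adjacent point.
This element is $y_j$ at a braid and $1$ at a cap or cup.
At the gluing it is $\iota_1(y)^{-1}t$, where $\alpha_\sigma(\xi_j)=y\xi_j^\lambda y^{-1}$.
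Composing these elements once around the component, and multiplying by any $\Z_l$-power of the meridian, we get a {\it longitude}.
The meridian and a longitude generate the {\it peripheral subgroup}.

We add one more component, the {\it axis}, with meridian $\iota_0(\xi_1\cdots\xi_n)$ and longitude $t$.
\end{defn}

If $T$ is an ordinary tangle and $\sigma=1$, these are the usual notions for the closure of $T$, together with its axis, in $S^2\times S^1$.
In general Lemma \ref{lem:alpha} shows that $T$ and $\sigma(b)\cdot T\cdot b^{-1}$ have the same group.
Thus a braid which is pushed through the gluing comes out changed by the Galois action.

\begin{defn}\label{def:manifold}
A {\it $\sigma$-twisted $3$-manifold} $M$ is a $\sigma$-twisted link $T_0$ in which each component other than the axis has a chosen longitude of winding number $0$.
We think of $M$ as the result of surgery along these longitudes.

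A {\it link} $(\mathcal K_0,\mathcal K_1,\dots)$ {\it in $M$} is a sequence of $\sigma$-twisted links $T_0,T_1,\dots$ such that deleting one component $\mathcal K_j$ from $T_j$ gives a tangle isotopic to $T_{j-1}$.
Here $\mathcal K_0$ is the axis, and the surgery longitudes are carried along.
For $S\subset\{0,\dots,j\}$, the group $\pi_1(M\smallsetminus\bigcup_{i\in S}\mathcal K_i)$ is the quotient of $\pi(T_j,\sigma)$ by the surgery longitudes and by the meridians of the $\mathcal K_i$ with $i\notin S$.
It does not depend on $j$, since deleting a component kills its meridian.
We call $M$ {\it fibered} if the kernel of the winding number on $\pi_1(M)$ is finitely generated.
\end{defn}

The last term is modelled on Stallings' fibration theorem.

\section{Realization by pro-$l$ tangles}\label{sec:realization}

This section proves Theorem \ref{thm:tangle}.
The theorem is reduced to the transitivity of a braid group action (Proposition \ref{prop:transitive}).
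That in turn rests on a lemma on free Lie algebras and a lemma on pushing strands, which are placed at the end.

\begin{defn}\label{def:datum}
Let $F$ be a free pro-$l$ group of rank $n$.
A {\it boundary datum} in $F$ consists of a bottom tuple and a top tuple of elements of $F$, with $2n$ entries in all, and a partition of the entries into $n$ pairs, such that
\begin{enumerate}
\item the two tuples have the same product;
\item paired entries $g,g'$ satisfy $g'\sim g$ if they are on different sides, and $g'\sim g^{-1}$ if they are on the same side;
\item taking one entry from each pair gives a basis of $F$.
\end{enumerate}
A {\it realization} is a pro-$l$ tangle $T$ consisting of $n$ arcs which join the paired points, with an isomorphism $\pi(T)\simeq F$ sending the $\iota_0(\xi_j)$ and $\iota_1(\xi_j)$ to the given entries.
\end{defn}

\begin{thm}\label{thm:tangle}
Every boundary datum has a realization.
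More precisely, call some of the pairs {\rm new}, and let $J\subset F$ be the normal closure of their entries.
Let $T_0$ realize the datum in $F/J$ formed by the other, {\rm old}, pairs.
Then the datum has a realization whose old arcs form a tangle isotopic to $T_0$.
\end{thm}

For the datum with bottom $(x_i)$ and top $(\beta(x_i))$ and with all pairs new, the proof gives a string link with $2n$ maxima.
This is the first sentence of Theorem A.
It applies, for instance, to $\beta=\alpha_\sigma$ whenever $\sigma$ fixes $\mu_{l^\infty}$.

\begin{nota}\label{nota:tuples}
Let $x_1,\dots,x_n$ be a basis of $F$ and let $0\leqslant m\leqslant n$.
An index $i$ is {\it old} if $i\leqslant m$ and {\it new} otherwise.
Let $J$ be the normal closure of the new $x_i$.
We use $5n$ strands, labelled lexicographically by $(i,s)$ with $1\leqslant s\leqslant5$.
A tuple $\omega\in F^{5n}$ is regarded as a homomorphism $F_{5n}\to F$, and braids act on tuples by $\omega b=\omega\circ m_b$.
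Put
$$\omega_0=(x_i,\,x_i^{-1},\,x_i,\,x_i^{-1},\,x_i)_{1\leqslant i\leqslant n}.$$
Let $\Omega_d$ be the set of tuples with product $x_1\cdots x_n$ which arise from $\omega_0$ by conjugating the entries by elements $h_{i,s}\in\gamma_dF$, where $h_{i,s}\in J$ for old $i$.
Let $P\subset\widehat P^{\,l}_{5n}$ be the kernel of the map which deletes all new strands.
\end{nota}

\begin{proof}[Proof of Theorem \ref{thm:tangle}]
Consider two operations on tangles: composing with an ordinary braid, and bending the rightmost endpoint from one side to the other by a cap or a cup.
Both are invertible up to isotopy, preserve the group, and commute with deleting arcs.
On a datum, the first acts by the Artin action and the second moves an entry to the other side and inverts it.
Using them, we may assume that the bottom tuple is a basis $x_1,\dots,x_n$, that $x_i$ is paired with the $i$-th top entry $x_i'$, and that the new pairs come last.

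Adding vertical new strands to $T_0$ realizes a datum with bottom $(x_i)$ whose top agrees with $(x'_i)$ modulo $J$.
We shall stack a second tangle on this one.
So we may assume that $T_0$ is trivial and that $x_i'\equiv x_i \bmod J$.
By (F2), $x'_i$ is then conjugate to $x_i$ by an element of $J$ when $i$ is old.
Hence
$$\omega=(x_i,\,x_i^{-1},\,x_i,\,x_i^{-1},\,x'_i)_{1\leqslant i\leqslant n}\in\Omega_1 .$$
By Proposition \ref{prop:transitive} below, $\omega b=\omega_0$ for some $b\in P$.
For each $i$, join the strands $(i,2),(i,3)$ and $(i,4),(i,5)$ by cups below $b$.
Join $(i,1),(i,2)$ and $(i,3),(i,4)$ by caps above $b$.
The result is a string link $T$.
Since $b\in P$, its old arcs are unbraided zigzags, which are trivial by (T5).

Assign $\omega_0$ to the level below $b$ and $\omega$ to the level above it.
This defines a surjection $\pi(T)\to F$ with the required boundary values.
By (F1), $\pi(T)$ is generated by $n$ meridians, so the surjection is an isomorphism.
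\end{proof}

Adding cancelling pairs to a tuple is a device familiar from the Conway--Parker theorem (see \cite{FV}).
The point of the next proposition is that two pairs per generator suffice for all degrees at once.

\begin{prop}\label{prop:transitive}
Every element of $\Omega_1$ lies in the orbit $\omega_0P$.
\end{prop}

\begin{nota}
Let $L=\bigoplus L_d$ be the graded Lie algebra of $F$.
We denote the class of a group element by the corresponding capital letter.
Let $L'$ be the ideal generated by the new $X_i$.
Since $F/J$ is a retract of $F$, the image of $J\cap\gamma_d$ in $L_d$ is $L'_d$.
For $A\in L$ write $A=\sum_iX_i\,\partial_iA$ in the tensor algebra, and let that algebra act on $L$ by $\ad$.
Put
$$\rho(A,B)=\sum_iX_i\otimes\ad(\partial_iA)B\ \in L_1\otimes L,\qquad\rho^+(A,B)=\rho(A,B)+\rho(B,A).$$
The bracket $L_1\otimes L\to L$ sends $\rho(A,B)$ to $[A,B]$. Moreover
\begin{equation}\label{eq:rho}
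\rho(X_i,B)=X_i\otimes B,\qquad\rho([A,A'],B)=\rho(A,[A',B])-\rho(A',[A,B]).
\end{equation}
Let $D_d$ be the kernel of the bracket $L_1\otimes L_d\to L_{d+1}$.
Let $D'_d$ be the sum of its multihomogeneous parts which involve a new letter.
\end{nota}

\begin{proof}[Proof of Proposition \ref{prop:transitive}]
{\it Step 1: linearization.}
A choice of conjugating elements for $\omega\in\Omega_d$ gives a {\it symbol} $H=(H_{i,s})\in L_d^{5n}$.
Put
$$\Sigma(H)=\sum_iX_i\otimes(H_{i,1}-H_{i,2}+H_{i,3}-H_{i,4}+H_{i,5}).$$
The condition on the product, read modulo $\gamma_{d+2}$, says that $\Sigma(H)\in D_d$.
So $H$ belongs to
$$Z_d=\{H\mid H_{i,s}\in L'_d\text{ for old }i,\ \ \Sigma(H)\in D'_d\}.$$
Call $H$ {\it attained} if it is a symbol of some $\omega_0b\in\Omega_d$ with $b\in P$.

Suppose that $b$ attains $H$, with conjugating elements $h_j$.
By (F2) we can write $m_b(\xi_j)=y_j\xi_jy_j^{-1}$ with $\omega_0(y_j)=h_j$.
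Any $\omega\in\Omega_d$ is congruent to $\omega_0$ both modulo $\gamma_{d+1}$ and modulo $J$, so $\omega(y_j)\equiv h_j$ modulo both.
Therefore, if $\omega$ has symbol $H'$, then $\omega b$ lies in $\Omega_d$ and has symbol $H+H'$.
In particular the attained symbols form a closed submonoid of the compact group $Z_d$, hence a $\Z_l$-submodule.

We shall show that all of $Z_d$ is attained.
Then every $\omega\in\Omega_d$ can be moved into $\Omega_{d+1}$ by $P$.
The orbit of an element of $\Omega_1$ thus meets every $\Omega_d$. Being compact, it contains $\omega_0$.

\smallskip
{\it Step 2: the kernel of $\Sigma$.}
We use the pushing braids of Lemma \ref{lem:push}.
Pushing the pair $(i,s),(i,s+1)$ of $\omega_0$ along $v\in\gamma_d$ conjugates these two entries by $v$ and changes nothing else.
The braid is in $P$ if $i$ is new or $v\in J$.
The resulting symbols span the kernel of $\Sigma$ on $Z_d$.
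It remains to obtain the generators of $D'_d$ in Lemma \ref{lem:lie} as values of $\Sigma$ on attained symbols.

For $d=1$ and new $i$, the element $X_i\otimes X_i$ comes from the trivial braid with $h_{i,1}=x_i$.
For $j\neq i$, the standard generator linking $(i,5)$ with $(j,5)$ gives $\pm\rho^+(X_i,X_j)$.
From now on let $d\geqslant2$.
If $b\in P$ conjugates the entries of $\omega_0$ by elements of $\gamma_d$, then those at old strands lie in $J$, by (F2) for $F/J$.
So this condition need not be checked.

\smallskip
{\it Step 3: the elements $\rho^+$.}
Fix $i$, put $u=x_i$, and write $1,2,3,4$ for the strands $(i,1),\dots,(i,4)$.
Let $a\in\gamma_p$ and $w\in\gamma_r$ with $p+r=d$.
We apply four moves to $\omega_0$.
After each move we record the conjugating elements accumulated on these four strands, modulo $\gamma_{d+1}$.
\begin{enumerate}
\item Push $(2,3)$ along $a$. We get $(1,a,a,1)$.
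\item Push $(1,2)$ along $w$. The product of this pair is $[u,a]\in\gamma_{p+1}$.
We get $(w',w'a,a,1)$ with $w'\equiv w\bmod\gamma_d$.
The other strands contribute $\rho(W,[U,A])$ to $\Sigma$.
\item Push $(2,3)$ along $a^{-1}$. The product of this pair is
$$\varepsilon=[w',au^{-1}a^{-1}]\in\gamma_{r+1},$$
of class $[U,W]$.
We get $(w',a'w'a,a'a,1)$ with $a'\equiv a^{-1}\bmod\gamma_d$.
The other strands contribute $-\rho(A,[U,W])$.
\item Push $(1,2)$ along $w^{-1}$. The product of this pair now lies in $\gamma_{d+1}$.
We get $(w^{-1}w',\,w^{-1}a'w'a,\,a'a,\,1)$.
The other strands contribute nothing.
\end{enumerate}
The final elements $h_1,h_2,h_3$ lie in $\gamma_d$, and $h_2=h_1[w'^{-1},a']h_3$.
Hence $H_1-H_2+H_3=[A,W]$. By \eqref{eq:rho},
$$\Sigma(H)=U\otimes[A,W]+\rho(W,[U,A])-\rho(A,[U,W])=\rho^+(U,[A,W]).$$
If $i$ is new, all four braids lie in $P$.

\smallskip
{\it Step 4: the elements $\rho(A,A)$.}
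Let $w\in\gamma_r$, where $i$ is new or $w\in J$.
Take $a=[w,u^{-1}]$, so that $A=[U,W]$ and $d=2r+1$.
Now $\varepsilon\equiv a\bmod\gamma_d$.
Replace move (3) by the full twist of $(2,3)$ which conjugates both entries by $a'=\varepsilon^{-1}$.
Again $a'\equiv a^{-1}\bmod\gamma_d$, but this time the other strands are untouched.
So
$$\Sigma(H)=U\otimes[A,W]+\rho(W,[U,A])=-\rho(A,A).$$
Precede the four moves by the opposite full twist of $(2,3)$, which fixes $\omega_0$.
The total braid then lies in $P$.
\end{proof}

We now supply the two lemmas.
The first is a form of the description of $D_d$ by trees and half trees due to Levine \cite{Le}.

\begin{lem}\label{lem:lie}
The module $D'_d$ is spanned by the elements of two kinds which lie in it:
\begin{enumerate}
\item $\rho^+(X_i,C)$, with $i$ new and $C$ a Lie monomial;
\item $\rho(A,A)$, with $A\in L'$ a monomial of the form $X_i$ or $[X_i,W]$.
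\end{enumerate}
\end{lem}

\begin{proof}
Let $D^0$ be the span of all $\rho^+(A,B)$ and $\rho(A,A)$.
It is contained in the kernel of the bracket.
The map $\rho$ induces $\bigwedge^2L\to(L_1\otimes L)/D^0$, which kills the Chevalley--Eilenberg boundaries by \eqref{eq:rho}.
Suppose that $\sum[X_i,Y_i]=0$.
Then $\sum X_i\wedge Y_i$ is a cycle, hence a boundary, because a free Lie algebra has $H_2=0$.
So $\sum X_i\otimes Y_i\in D^0$. Thus $D^0=\bigoplus_dD_d$.

The map $A\mapsto\rho(A,A)$ is quadratic with polarization $\rho^+$, and right-normed monomials span $L$.
Separating multidegrees, we see that $D'_d$ is spanned by elements of kind (2) and by the $\rho^+(A,B)$ for monomials $A,B$ with a new letter in $A$.
From \eqref{eq:rho} we get $\rho^+([A,A'],B)=\rho^+(A,[A',B])$.
Repeated use of this identity reduces the first argument to that new letter.
\end{proof}

\begin{lem}\label{lem:push}
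Let $B$ be a pair $(i_0,s),(i_0,s+1)$ of strands and let $w\in\gamma_rF$.
Read $w$ as a word in $F_{5n}$, letting the strand $(i,5)$ carry the letter $x_i$; if $s=4$, use $(i,1)$ instead.
There is a pure braid, the {\rm push of $B$ along $w$}, which lies in $P$ if $i_0$ is new or $w\in J$, and which acts as follows.

Let $\omega\equiv\omega_0\bmod\gamma_2$ be a tuple whose entries on $B$ have product $\varepsilon\in\gamma_e$ with $e\geqslant2$, of class $E\in L_e$.
The two entries on $B$ are conjugated by a common element congruent to $\omega(w)$ modulo $\gamma_{r+e-1}$.
Every other entry is conjugated by an element of $\gamma_{r+e-1}$.
Its class in $L_{r+e-1}$ is $\ad(\partial_iW)E$ on the strand carrying $x_i$, and $0$ on the remaining strands.
If $\varepsilon=1$, the common element is $\omega(w)$ and the other entries are unchanged.
\end{lem}

\begin{proof}
Merge $B$ into one strand, with generator $\eta$.
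For a pure braid $b$ which becomes trivial when this strand is deleted, write
$$m_b(\eta)=y\eta y^{-1},\qquad m_b(\xi_j)=y_j\xi_jy_j^{-1}.$$
Normalize so that $y$ has exponent sum $0$ in $\eta$, and $y_j$ in $\xi_j$.
Then $y_j|_{\eta=1}=1$.
The map $b\mapsto y|_{\eta=1}$ is an anti-isomorphism from the free group of such braids to the free group on the $\xi_j$, and it commutes with deleting other strands.
Let $b$ correspond to $w$, and define the push by doubling the merged strand with framing $0$.
It conjugates the entries on $B$ by $\omega(y)$ and the others by $\omega(y_j)$, where $\omega(\eta)=\varepsilon$.
This proves the claims about $P$ and about $\varepsilon=1$.

The braid $b$ lies in the $r$-th lower central subgroup, so it acts trivially modulo $\gamma_{r+1}$.
Hence $yw^{-1}$ and the $y_j$ lie in $\gamma_r$.
They also lie in the normal closure of $\eta$.
So each nonconstant monomial in their Magnus expansions has length at least $r$ and contains $\eta$.
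After we substitute $\varepsilon$ for $\eta$, it has degree at least $r+e-1$.
Since $e\geqslant2$, only monomials of length $r$ which are linear in $\eta$ contribute in that degree.

Let $\bar\eta$, $\Xi_j$, $Y$, $Y_j$ be the classes of $\eta$, $\xi_j$, $y$, $y_j$.
Since $m_b$ fixes the product of the generators, $\sum_j[\Xi_j,Y_j]=[Y,\bar\eta]$.
Write the part of $Y_j$ linear in $\bar\eta$ as $\ad(v_j)\bar\eta$, with $v_j$ in the tensor algebra on the $\Xi_j$.
Then $\ad(\sum\Xi_jv_j)\bar\eta=\ad(W)\bar\eta$.
The map $v\mapsto\ad(v)\bar\eta$ is injective, so $v_j=\partial_jW$.
\end{proof}

\section{Number fields}\label{sec:fields}

This section proves the main result.
A filling with a finitely generated fiber is found in \S\ref{sub:fillings}.
The fiber is shown to be a punctured surface in \S\ref{sub:fiber}.
The manifold and the link are constructed in \S\ref{sub:link}.

Throughout, $K$ is a number field containing the $2l$-th roots of unity.
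It is totally imaginary, and $\Gamma=\Gal(K_\infty/K)\simeq\Z_l$.
We fix an isomorphism $\mu_l\simeq\F_l$.
Every prime has only finitely many extensions to $K_\infty$.
For Galois cohomology we refer to \cite{NSW}.

\subsection{Fillings}\label{sub:fillings}

Let $\fl$ be a prime of $K$ above $l$, and put $h=[K_\fl:\Q_l]/2$.
By Demushkin's theorem, the maximal pro-$l$ Galois group $D_\fl$ of $K_\fl$ has generators $z_1,\dots,z_{2h+2}$ and the single relation
\begin{equation}\label{eq:demushkin}
z_1^q\,(z_1,z_2)(z_3,z_4)\cdots(z_{2h+1},z_{2h+2})=1.
\end{equation}
Here $q>2$ is a power of $l$ and $(x,y)=x^{-1}y^{-1}xy$.
The cyclotomic character has infinite order on $z_2$ and is trivial on the other generators \cite{La}.

\begin{defn}\label{def:filling}
A {\it filling} of $K$ assigns to each $\fl\mid l$ a Galois extension $K_\fl^\flat/K_\fl$ which contains $\mu_{l^\infty}$ and whose group is free pro-$l$ of rank $1+[K_\fl:\Q_l]/2$.
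For a finite set $S$ of primes not dividing $l$, let $K_S$ be the maximal pro-$l$ extension of $K$ which is unramified outside $S$ and $l$ and whose localizations at each $\fl$ lie in $K_\fl^\flat$.
Put $G_S=\Gal(K_S/K)$ and $N_S=\Gal(K_S/K_\infty)$.
\end{defn}

Killing $z_1$ and one member of each pair $z_{2i-1},z_{2i}$ with $i\geqslant2$ gives a filling.
We show that one of these finitely many fillings serves our purpose.

\begin{prop}\label{prop:filling}
There is a filling for which $N_\emptyset$ is finitely generated if and only if the $\mu$-invariant of $K_\infty/K$ is zero.
\end{prop}

\begin{proof}
Let $X$ be the Galois group of the maximal unramified abelian pro-$l$ extension of $K_\infty$.
Recall that $\mu=0$ means that $X/l$ is finite.
The quotient of $X$ by the finitely many procyclic decomposition groups above $l$ is a quotient of $N_\emptyset$.
This proves ``only if''.

Assume $\mu=0$.
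Let $\mathcal G=\mathcal N\rtimes\Gamma$ be the Galois group of the maximal pro-$l$ extension of $K$ unramified outside $l$. It is finitely generated.
Let $\mathbb E$ be the fraction field of $\F_l[[\Gamma]]$ and let $\kappa:\Gamma\to\mathbb E^\times$ be the tautological character.
Let a bar denote the involution of $\mathbb E$ which inverts $\Gamma$.
Put
$$V=\Hom_{\F_l[[\Gamma]]}(\mathcal N^{\rm ab}/l,\ \mathbb E).$$
Fix a decomposition map $D_\fl\to\mathcal G$ for each $\fl$.
Evaluation at $z_{2i-1}$ and $z_{2i}$, for all $\fl$ and all $i\geqslant2$, gives pairs $(e_j,f_j)$ of linear forms on $V$.

Each $\psi\in V$ extends to a cocycle $\mathcal G\to\mathbb E(\kappa)$.
Since $\kappa(z_2)\neq1$, evaluating it on \eqref{eq:demushkin} gives $\psi(z_1)=0$.
Suppose that all $e_j$ and $f_j$ vanish on $\psi$.
Then $\psi$ kills the decomposition groups of $K_\infty$ above $l$, so it factors through the finite module $X/l$, and $\psi=0$.
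Thus the forms have no common zero other than $0$.

Next, there are constants $u_j\in\F_l^\times$ such that
\begin{equation}\label{eq:isotropy}
\sum_ju_j\bigl(e_j(\psi)\,\overline{f_j(\psi')}-f_j(\psi)\,\overline{e_j(\psi')}\bigr)=0\qquad(\psi,\psi'\in V).
\end{equation}
Indeed, $\psi\cup\overline{\psi'}$ has trivial coefficients $\mathbb E$.
Compose it with the continuous linear forms $\mathbb E\to\F_l$ and apply global reciprocity.
We find that its local invariants at the primes $\fl$ add up to $0$.
On $D_\fl$, we can change $\psi$ and $\overline{\psi'}$ by coboundaries so that they vanish on $z_2$; their values on the other generators are unchanged.
They are then inflated from the quotient of $D_\fl$ by $z_1$.
This quotient is the free product of $\langle z_2\rangle$ with the surface group on $z_3,\dots,z_{2h+2}$.
So the local invariant is a nonzero constant times the intersection form of that surface group, and \eqref{eq:isotropy} follows.

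Choose a maximal linearly independent set $I$ of these forms containing at most one member of each pair.
Let $\psi$ be a common zero of $I$.
If $I$ misses a pair, both of its members are in the span of $I$, so they vanish on $\psi$.
If $e_j\in I$, choose $\psi'$ on which $e_j$ is $1$ and the rest of $I$ vanishes.
Then \eqref{eq:isotropy} gives $f_j(\psi)=0$. The case $f_j\in I$ is symmetric.
Hence $\psi=0$.

Take a filling which kills the generators corresponding to $I$.
A homomorphism of $\F_l[[\Gamma]]$-modules $N_\emptyset^{\rm ab}/l\to\mathbb E$ is then a common zero of $I$, so it is $0$.
Therefore the finitely generated module $N_\emptyset^{\rm ab}/l$ is torsion, and so finite.
\end{proof}

\subsection{The fiber}\label{sub:fiber}

Fix any filling for which $N_\emptyset$ is finitely generated.
Enumerate the primes not dividing $l$ as $\p_0,\p_1,\dots$, where $\p_0$ is inert in $K_\infty$; such a prime exists by Chebotarev's theorem.
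Put $S_j=\{\p_0,\dots,\p_j\}$ and $\lambda=N\p_0$.
In a decomposition group of $\p_0$ in $\varprojlim G_S$, choose a generator $\tau$ of inertia and a Frobenius element $t$.
Then
$$t\tau t^{-1}=\tau^\lambda,\qquad G_S=N_S\rtimes\langle t\rangle .$$

\begin{prop}\label{prop:fiber}
There is an integer $g\geqslant0$ with the following property.
Each $N_{S_j}$ is free pro-$l$ on elements $a_1,b_1,\dots,a_g,b_g$ and $x_v$, where $v$ runs over the primes of $K_\infty$ above $\p_1,\dots,\p_j$, taken in this order.
The element $x_v$ generates an inertia group at $v$, and
\begin{equation}\label{eq:surface}
\tau^{-1}=\prod_{i=1}^g[a_i,b_i]\prod_vx_v,\qquad tx_vt^{-1}\sim x_{tv}^\lambda\ \text{ in }N_{S_j}.
\end{equation}
The bases are compatible with the maps $N_{S_j}\to N_{S_{j-1}}$.
\end{prop}

The proof uses Lemma \ref{lem:selmer} below, and the notation $\Lambda_v$ introduced there.

\begin{proof}
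{\it Step 1: $N=N_{S_j}$ is free.}
Let $\widetilde N$ be a central extension of $N$ by $\F_l$. We must split it.
Since $H^2(K_\infty,\F_l)=0$, the projection from the absolute Galois group of $K_\infty$ to $N$ has a lift $\phi$ to $\widetilde N$.
The extension comes from a finite quotient of $N$, so $\phi$ is ramified at only finitely many primes.
At a prime outside $S_j$ and $l$, the restriction of $\phi$ to inertia is a character with values in $\F_l$.
At a prime $v\mid\fl$, the map from the local group to $N$ factors through the free group $\Gal(K^\flat_\fl/K_{\infty,v})$.
So it has a lift which factors through that group, and $\phi$ differs from this lift by a local character.

These characters define an element of $\bigoplus_{v\notin S_j}H^1(K_{\infty,v},\F_l)/\Lambda_v$.
By Lemma \ref{lem:selmer} it comes from a global character.
After we twist by the inverse of that character, $\phi$ satisfies all the conditions defining $K_{S_j}$.
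It then factors through $N$ and splits the extension.

\smallskip
{\it Step 2: the case $j=0$.}
Put $N=N_{S_0}$.
By Lemma \ref{lem:selmer}, $N$ has the same finite rank as $N_\emptyset$.

We claim that $\tau\in[N,N]$.
Let $\psi:N\to\Z/l^s$ be a character.
For a sufficiently high layer $K_n$ of $K_\infty/K$, we have $\mu_{l^s}\subset K_n$, and $\psi$ extends to $\Gal(K_{S_0}/K_n)$.
Let $\chi:\Gal(K_\infty/K_n)\to\Z/l^s$ be surjective.
The class $\psi\cup\chi$ vanishes above $l$, where both characters factor through a free group.
It also vanishes wherever both are unramified.
By reciprocity it vanishes at the unique prime above $\p_0$.
Its invariant there is a unit times $\psi(\tau)$, and the claim follows.

The class of $\tau$ in $\bigwedge^2(N/\Phi(N))$ defines an alternating form on $\Hom(N,\F_l)$.
We claim that it is nondegenerate.
Suppose that $\psi\neq0$ lies in its radical, and put $U=\ker\psi$.
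Choose a basis $y_1,y_2,\dots$ of $N$ with $y_i\in U$ for $i\geqslant2$.
The class of $\tau$ has no term $y_1\wedge y_i$.
So the image of $\tau$ in the $\F_l[N/U]$-module $R=U/\Phi(U)$ lies in $(y_1-1)^2R$.
Its conjugates therefore span a space of dimension at most $l-2$.
But these conjugates generate the inertia groups of the $l$ primes above $\p_0$ in the fixed field of $U$.
By Lemma \ref{lem:selmer} for that field, they span a space of dimension $l-1$.
This is a contradiction.

Demushkin's normal form \cite{La} says that an element of $[N,N]$ whose form is nondegenerate equals $\prod[a_i,b_i]$ for some basis of $N$.
We apply it to $\tau^{-1}$.

\smallskip
{\it Step 3: from $j-1$ to $j$.}
Put $N=N_{S_j}$, and call the primes above $\p_j$ new.
Lift the basis of $N_{S_{j-1}}$ to $N$, lifting each $x_v$ to a generator of an inertia group.
Add an inertia generator $x_v$ for each new $v$.
These elements generate $N$, and by Lemma \ref{lem:selmer} their number is the rank of $N$.
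So they form a basis.
The kernel $J$ of $N\to N_{S_{j-1}}$ is the normal closure of the new $x_v$.

In $N^{\rm ab}$ we have $\tau^{-1}=\prod x_v^{c_v}$, with $c_v=1$ for old $v$.
Every $c_v$ is a unit.
Otherwise the character dual to $x_v$ would be ramified at exactly one prime not dividing $l$, against Lemma \ref{lem:selmer}.
Replace $x_v$ by $x_v^{c_v}$.
The first equation of \eqref{eq:surface} then holds up to an error in $J\cap\gamma_2$.

Suppose that the error lies in $J\cap\gamma_{d+1}$.
Let $L$ be the graded Lie algebra of $N$, and $L'$ the ideal of the new letters.
The class of the error can be written as
$$\sum_i\bigl([H_i,B_i]+[A_i,H_i']\bigr)+\sum_v[H_v,X_v],$$
where $H_v\in L_d$ for new $v$, and the other $H_v$ and all $H_i,H'_i$ lie in $L'_d$.
Lift the latter to $J\cap\gamma_d$ and the former to $\gamma_d$.
Replace $a_i,b_i,x_v$ by $h_ia_i$, $h'_ib_i$, $h_vx_vh_v^{-1}$.
For $d\geqslant2$ this moves the error into $J\cap\gamma_{d+2}$.
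For $d=1$ a term $\sum[H_i,H'_i]$ is left over.
It involves only new letters, and a further conjugation of the new $x_v$ removes it.
The process converges and changes nothing modulo $J$.
This gives the first equation.

Finally, $tx_vt^{-1}$ generates an inertia group at $tv$, so it is conjugate to a power of $x_{tv}$.
Reading $t\tau t^{-1}=\tau^\lambda$ in $N^{\rm ab}$ shows that the exponent is $\lambda$.
\end{proof}

\begin{lem}\label{lem:selmer}
Let $k$ be a finite extension of $K_\infty$ in $K_\emptyset$.
For a prime $v$ of $k$, let $\Lambda_v\subset H^1(k_v,\F_l)$ consist of the unramified characters if $v\nmid l$, and of the characters of $\Gal(K_\fl^\flat/k_v)$ if $v\mid\fl$.
Then the cokernel of
$$H^1(k,\F_l)\longrightarrow\bigoplus_vH^1(k_v,\F_l)/\Lambda_v$$
has order $l$, and each summand with $v\nmid l$ maps isomorphically onto it.
\end{lem}

\begin{proof}
Write $k$ as the union of the layers $k_n$ of the cyclotomic $\Z_l$-extension of a number field $k_0\supset K$.
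Define $\Lambda_v$ for $k_n$ in the same way.
Each $\Lambda_v$ is its own orthogonal complement under local duality.
For $v\nmid l$ this is standard.
For $v\mid l$, it is isotropic because it comes from a free group.
By Schreier's formula its dimension is $1+[k_{n,v}:\Q_l]/2$, which is half of $\dim H^1(k_{n,v},\F_l)$.

The Selmer group of these conditions is $\Hom(G_n,\F_l)$, where $G_n=\Gal(K_\emptyset/k_n)$.
By Poitou--Tate duality, the cokernel at level $n$ is its dual $G_n/\Phi(G_n)$.
The summand at $v\nmid l$ has order $l$ and maps onto the subgroup generated by the Frobenius of $v$.
Restriction is dual to corestriction, so the transition maps of the cokernels are the transfers.

Write $G_n=N\rtimes\Gamma_n$, where $N=\Gal(K_\emptyset/k)$ is finitely generated.
For large $n$, the group $\Gamma_n$ acts trivially on $N/\Phi(N)$.
The transfer then kills the image of $N$ and sends a generator of $\Gamma_n$ to a generator of $\Gamma_{n+1}$.
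So the limit of the cokernels is $\varinjlim\Gamma_n/\Gamma_{n+1}\simeq\F_l$.
For large $n$, the Frobenius of a given $v\nmid l$ generates $\Gamma_n$.
\end{proof}

\subsection{The link of primes}\label{sub:link}

\begin{thm}\label{thm:main}
Choose a filling for which $N_\emptyset$ is finitely generated, and let $\lambda$ and $g$ be as in \S\ref{sub:fiber}.
Let $\sigma\in G_\Q$ have $l$-adic cyclotomic character $\lambda$.
Then there are a fibered $\sigma$-twisted $3$-manifold $M$ with $2g$ surgery components, a link $(\mathcal K_\p)_{\p\nmid l}$ in $M$, and compatible isomorphisms
$$\pi_1\Bigl(M\smallsetminus\bigcup_{\p\in S}\mathcal K_\p\Bigr)\simeq G_S$$
for all finite $S$.
For $\p\in S$ they send a meridian of $\mathcal K_\p$ to a generator of an inertia group of $\p$, and its peripheral subgroup onto the decomposition group.
They send the kernel of the winding number onto $N_S$.
\end{thm}

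Together with Proposition \ref{prop:filling} this proves Theorem B; note that condition (b) there forces $N_\emptyset$ to be finitely generated.

\begin{proof}
Fix $j$ and put $N=N_{S_j}$. Let $\theta$ be conjugation by $t$ on $N$.

\smallskip
{\it Step 1: three tuples.}
The space $\mathcal H=N_{S_0}/\Phi(N_{S_0})$ is symplectic, with symplectic basis $a_i,b_i$.
Since $\lambda\equiv1\bmod l$, the map $\theta$ preserves its form.
Choose a Lagrangian subspace transverse both to $\langle a_1,\dots,a_g\rangle$ and to its image under $\theta$.
The automorphisms of the discrete free group on $a_i,b_i$ which fix $\prod[a_i,b_i]$ map onto ${\rm Sp}_{2g}(\F_l)$.
So one of them, $a_i\mapsto a_i'$, $b_i\mapsto b_i'$, makes the $a'_i$ span the chosen subspace.
We use the same words $a'_i,b'_i$ for all $j$.

Let $n$ be the rank of $N$. Define homomorphisms $c,c',c'':F_n\to N$ by
\begin{align*}
c&=\bigl(a_1,\ b_1a_1^{-1}b_1^{-1},\ \dots,\ a_g,\ b_ga_g^{-1}b_g^{-1},\ (x_v)_v\bigr),\\
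c'&=\bigl(a'_1,\ b'_1a_1'^{-1}b_1'^{-1},\ \dots,\ a'_g,\ b'_ga_g'^{-1}b_g'^{-1},\ (x_v)_v\bigr),\\
c''&=\theta\circ c\circ\alpha_\sigma^{-1}.
\end{align*}
By Lemma \ref{lem:alpha} and \eqref{eq:surface}, all three tuples have product $\tau^{-1}$.
The entries $2i-1$ and $2i$ of $c''$ are conjugate to $\theta(a_i)^{1/\lambda}$ and to its inverse.
Its entry at the place $v$ is conjugate to $x_{tv}$.

\smallskip
{\it Step 2: the tangles.}
In each tuple, pair the entries $2i-1$ and $2i$ for $i\leqslant g$.
Pair the place $v$ of $c$ with the place $v$ of $c'$, and the place $tv$ of $c'$ with the place $v$ of $c''$.
Then $(c,c')$ and $(c',c'')$ are boundary data in $N$; condition (3) of Definition \ref{def:datum} is the transversality in $\mathcal H$.
By Theorem \ref{thm:tangle} they have realizations $T'$ and $T''$. Put
$$T_j=T''\cdot T'.$$
The primes above $\p_j$ occupy the last places.
By the compatibilities in Lemma \ref{lem:alpha} and Proposition \ref{prop:fiber}, removing their pairs gives the data for $j-1$.
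So Theorem \ref{thm:tangle} lets us choose the $T_j$ inductively, in such a way that deleting the arcs of $\p_j$ from $T_j$ gives $T_{j-1}$ up to isotopy.

The twisted link $T_j$ has the following components.
\begin{itemize}
\item The axis, which we call $\mathcal K_{\p_0}$.
\item One component $\mathcal K_\p$ for each $\p\in\{\p_1,\dots,\p_j\}$, because $t$ permutes the primes above $\p$ transitively.
\item Components $C'_1,\dots,C'_g$, where $C'_i$ passes through the points $2i-1,2i$ of the middle level.
\item Components $C_1,\dots,C_g$, where $C_i$ passes through the points $2i-1,2i$ of the glued level.
\end{itemize}
Each $C_i$ or $C_i'$ consists of one arc of $T'$ and one arc of $T''$, and has winding number $0$.

\smallskip
{\it Step 3: surgery.}
Since $\theta c=c''\alpha_\sigma$, the isomorphisms $\pi(T')\simeq N\simeq\pi(T'')$ and the assignment $t\mapsto t$ define a surjection
$$\phi:\pi(T_j,\sigma)\longrightarrow N\rtimes\langle t\rangle=G_{S_j}.$$
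The image of a longitude of $C_i$ lies in $N$ and normalizes $\langle a_i\rangle$.
By (F2) it is a power of $a_i$.
Hence exactly one longitude of $C_i$ lies in $\ker\phi$, and likewise for $C_i'$.
Take these as the surgery longitudes.
By uniqueness they are compatible as $j$ varies.
Thus $T_0$ defines a twisted manifold $M$, and $(T_j)_j$ defines a link in it.

\smallskip
{\it Step 4: the groups.}
Let $\Pi$ be the quotient of $\pi(T_j,\sigma)$ by the surgery longitudes.
Let $\Pi'$ and $\Pi''$ be the images in it of $\pi(T')$ and $\pi(T'')$.
The map $\phi$ factors through $\Pi$ and takes each of $\Pi'$, $\Pi''$ isomorphically onto $N$.

The surgery longitude of $C'_i$ is the product of an element of $\Pi'$ and an element of $\Pi''$, one from each arc.
It is trivial in $\Pi$, so both factors lie in $\Pi'\cap\Pi''$.
The image in $N$ of one of them conjugates $\langle a_i'\rangle$ to $b'_i\langle a_i'\rangle b_i'^{-1}$.
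By (F2) this image lies in $b'_i\langle a_i'\rangle$.
The generators of the middle level also lie in $\Pi'\cap\Pi''$.
Hence $\phi(\Pi'\cap\Pi'')$ contains all $a'_i$, $b'_i$ and $x_v$, and equals $N$.
It follows that $\Pi'=\Pi''$.

Apply the same argument to the components $C_i$ and the subgroups $\Pi'$ and $t^{-1}\Pi''t$, both of which contain the generators of the bottom level.
It gives $\Pi'=t^{-1}\Pi''t$.
So $\Pi'$ is normal, $\Pi=\Pi'\langle t\rangle$, and $\phi:\Pi\to G_{S_j}$ is an isomorphism.
It takes the kernel of the winding number onto $N$.

\smallskip
{\it Step 5: peripheral subgroups.}
The meridian and longitude of the axis go to $\tau^{-1}$ and $t$.
Let $\p\in\{\p_1,\dots,\p_j\}$ have $d$ primes above it in $K_\infty$, and let $v$ be one of them.
A meridian of $\mathcal K_\p$ goes to $x_v$.
The image of the peripheral subgroup and the decomposition group both contain $\langle x_v\rangle$, normalize it, and project onto the subgroup of index $d$ of $\Gamma$.
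By (F2), only one subgroup of $G_{S_j}$ has these properties.

For $S\subset S_j$, the group $G_S$ is the quotient of $G_{S_j}$ by the inertia groups of the primes in $S_j\smallsetminus S$.
This gives the isomorphism for $S$.
In particular the kernel of the winding number on $\pi_1(M)$ is $N_\emptyset$, so $M$ is fibered.
\end{proof}

\begin{eg}\label{eg:regular}
Let $l$ be an odd regular prime and $K=\Q(\mu_l)$, with maximal real subfield $K^+$.
Take Wingberg's filling: $K^\flat_\fl$ is the compositum of $K_\fl$ with the maximal pro-$l$ extension of $K^+_\fl$.
Complex conjugation acts on $\Hom(G_\emptyset,\F_l)$.
An odd character is trivial at $\fl$, hence unramified everywhere, hence zero.
By Kummer theory an even character comes from an odd $l$-unit, which modulo $l$-th powers is a root of unity.
So $G_\emptyset=\Gamma$ and $g=0$.
No surgery is needed, and the primes of $\Q(\mu_l)$ other than $\fl$ form a link in the twisted $S^2\times S^1$.
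\end{eg}

\begin{rem}
(1). The finite extensions of $K$ in $K_S$ correspond to open subgroups of the link group, that is, to covers of $M$ branched along the $\mathcal K_\p$ with $\p\in S$.
For every $\p\nmid l$, the ramification indices and residue degrees of $\p$ equal the branching indices and covering degrees of $\mathcal K_\p$.

(2). Ordinary braids are dense in $\widehat B^{(l)}_n$, and homomorphisms to a finite $l$-group depend on the braids in a locally constant way.
So each finite quotient of $G_{S_j}$, with its peripheral structure, already arises from the twisted closure of an ordinary tangle.
The number of maxima of that tangle does not depend on the quotient.
\end{rem}

We end with two questions which the construction leaves open.

\begin{prob}
For a fixed filling, our diagram depends on choices which its group does not detect.
Is there a preferred diagram, up to a pro-$l$ form of the Kirby moves proposed in \cite{F}?
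\end{prob}

\begin{prob}
Does Theorem \ref{thm:tangle} have an analogue for profinite tangles and free profinite groups?
\end{prob}

\end{document}
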